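# Optimal Overlapping Tomography in Every Dimension and Its Cost in Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overlapping tomography recovers all $k$-body marginals of an $n$-particle state from a short list of local measurement settings. For particles of dimension $d$, the best known schemes use either $(d^2-1)^k$ settings, with no bound on the number of samples as $n$ grows, or $(d+1)^k\,O(\log n)$ settings. First, we show that the minimum is exactly $(d+1)^k$ for all $d$ and $n$, and we give the settings in closed form. Second, we prove that with $m$ settings the optimal number of samples for accuracy $\varepsilon$ scales as $n^{\Theta(1/m)}\ln n/\varepsilon^2$. For two-body marginals we find the exponent to leading order in $1/m$. Finally, we show that $(d+1)^k+\lceil\ln n\rceil$ settings already give the logarithmic sample complexity of classical shadows, and that this additive count is optimal up to a constant factor. For qubits, this replaces the $\Omega(3^k\log n)$ settings of any Pauli scheme by $3^k+\lceil\ln n\rceil$.

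---

Energies of local Hamiltonians, correlation functions and many entanglement criteria depend only on the few-body marginals of a quantum state. An experiment that estimates these marginals spends two resources: copies of the state and distinct configurations of the apparatus. Reconfiguration is often slow, so it matters how far the second resource can be reduced and what this costs in the first.

Overlapping tomography was introduced for qubits and Pauli measurements, where the number of settings grows logarithmically with $n$ [1–3]. Hansenne *et al.* [4] identified minimal Pauli schemes with covering arrays. They also proved that $3^k$ random projective settings determine all $k$-qubit marginals for any $n$, which is optimal. For qudits their argument needs $(d^2-1)^k$ settings, and they analysed statistical errors numerically for six qubits.

Two later works treat qudits through covering arrays. Ma *et al.* [5] measure Gell-Mann matrices and need at least $(d^2-1)^k$ settings. Wang *et al.* [6] measure mutually unbiased bases and obtain logarithmic sample complexity with $(d+1)^k\,O(\log n)$ settings. If fresh random bases are allowed for every copy, $2^{O(k)}\log n/\varepsilon^2$ copies suffice [7, 8]. The number of bases needed for shadow estimation of arbitrary observables with global measurements is a related problem, studied in Ref. [9].

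We improve both the constant and the logarithmic setting counts, and we bound the trade-off between the two regimes from both sides. Throughout, a *setting* is a choice of one orthonormal basis for each particle, and $n\ge k\ge2$.

*Optimality in the number of settings*—A basis of $\mathbb C^d$ reveals $d-1$ of the $d^2-1$ parameters of a qudit. A setting therefore reveals $(d-1)^k$ of the $(d^2-1)^k$ full correlators of $k$ qudits, so at least

$$M=(d+1)^k$$

settings are required. To reach this bound on all subsets at once, we use the eigenbases $\mathcal B(t)$ of one family of observables,

$$H(t)=\sum_{j=1}^d\left(j\,|j\rangle\langle j|+\frac{|c_j\rangle\langle c_j|}{t+j}\right),\qquad 0\le t\le 1, \tag{1}$$

where

$$|c_j\rangle=\eta|j\rangle+\eta^2\Big(\sum_{b>j}|b\rangle+\mathrm i\sum_{b<j}|b\rangle\Big),\qquad \eta=1/\pi .$$

In Appendix A we construct a basis $\{G_{aj}\}$ of the traceless Hermitian matrices, with $0\le a\le d-2$ and $0\le j\le d$, such that the $d-1$ operators

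$$G_a(t)=\sum_{j=0}^d t^j\,G_{aj} \tag{2}$$

are all diagonal in $\mathcal B(t)$. This turns tomography into polynomial interpolation.

Consider two qutrits measured in $\mathcal B(t_1)\otimes\mathcal B(t_2)$. Their 64 correlators are the coefficients of four polynomials $\langle G_a(t_1)\otimes G_b(t_2)\rangle$, each with 16 coefficients. Every setting evaluates all four polynomials, so 16 suitable points $(t_1,t_2)$ determine all the correlators.

In general, let $p_i$ be the $i$th prime. The settings

$$\mathcal M_\alpha=\bigotimes_{i=1}^n\mathcal B\big(p_i^{-\alpha}\big),\qquad \alpha=1,\dots,(d+1)^k, \tag{3}$$

determine every $k$-body marginal (Theorem 2). All pairs among any number of qutrits thus need 16 settings, compared with 64 in Ref. [4]. For ququarts the numbers are 25 and 225. The theorem also gives the exact minimum for unequal dimensions and for arbitrary collections of marginals.

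*Optimality in the number of samples*—A complete list of settings can still be badly conditioned, and Eq. (3) is not designed to be stable. We therefore define $N(n,m)$ as the least number of copies for the following task. A list of $m$ settings is fixed in advance. Each copy is measured in one of them, possibly chosen adaptively. For every state $\varrho$, with probability at least $2/3$, the estimates must satisfy $\|\hat\varrho_S-\varrho_S\|_1\le\varepsilon$ for all $k$-sets $S$ simultaneously.

Let $q=m-M+1$. Put $r=1$ for qubits and $r=d$ otherwise. In Appendix B we show that, for every $m\ge M$,

$$N(n,m)\le C_d^{\,k}\Big(2+\frac{\ln n}{q}\Big)^{4rk}\;n^{2r(k-1)/q}\;\frac{\ln n}{\varepsilon^2}, \tag{4}$$

where $C_d$ depends only on $d$. Hence the minimal number of settings can be used with a number of copies polynomial in $n$, and each extra setting lowers the exponent.

A power of $n$ cannot be avoided. For qubits, assign to each particle the $m$ azimuthal angles of its measurement directions. Among $n$ qubits, two must agree in all these angles up to $O(n^{-1/m})$. A setting responds to the correlator $X\otimes Y-Y\otimes X$ in proportion to the sine of the difference of the azimuths. This correlator is therefore almost invisible on that pair in every setting.

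Appendix C extends this argument to all $d$ and $k$. With $D=d(d-1)/2$, $n\ge16k^2$ and $\varepsilon\le d^{-k/2}/3$, we obtain

$$N(n,m)\ge\frac{n^{2/(Dg)}}{4\cdot10^4\,d^{\,k+2}}\;\frac{\ln n}{\varepsilon^2},\qquad g=\left\lceil\frac{m}{\lfloor k/2\rfloor}\right\rceil . \tag{5}$$

Since $q\ge m/M$, Eqs. (4) and (5) give constants $c,C>0$, depending only on $d$ and $k$, such that

$$c\,n^{c/m}\le\frac{\varepsilon^2N(n,m)}{\ln n}\le C\,n^{C/m}\qquad\text{for all }m\ge(d+1)^k. \tag{6}$$

For pairs of qubits the exponent of $n$ lies between $2/m$ and $2/(m-8)$. In particular, every nine-setting scheme, including those of Ref. [4], needs $\Omega(n^{2/9}\ln n/\varepsilon^2)$ copies. For pairs of qudits, Appendix D shows that the exponent is

$$\frac{4}{d(d-1)\,m}\,\big[1+O_d(1/m)\big]. \tag{7}$$

*Optimality in both resources*—Taking $m=(d+1)^k+\lceil\ln n\rceil$ in Eq. (4) gives $n^{1/q}\le e$. Therefore

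$$N\big(n,(d+1)^k+\lceil\ln n\rceil\big)\le A_d^{\,k}\,\frac{\ln n}{\varepsilon^2}, \tag{8}$$

where $A_d$ depends only on $d$. By Eq. (5), no number of settings gives a better dependence on $n$ and $\varepsilon$.

Conversely, suppose that $m\ge M$ settings achieve $N\le A^k\ln n/\varepsilon^2$ for some $A\geq1$, in the range of Eq. (5). Since $g\le6m/k$, that equation forces

$$m\ge\frac{\ln n}{3D\ln(200\,d^2A)} .$$

For fixed $d$, the number of settings needed for sample complexity $2^{O(k)}\ln n/\varepsilon^2$ is thus $\Theta\big((d+1)^k+\ln n\big)$, uniformly in $k$ and $n$.

Covering arrays cannot achieve such a sum. Fix the symbols in $k-2$ columns of a covering array over $v$ symbols. This splits the rows into $v^{k-2}$ classes, and within each class the remaining columns must be distinct. The array therefore has at least $v^{k-2}\log_v(n-k+2)$ rows. For Pauli measurements ($v=3$) and mutually unbiased bases ($v=d+1$), the exponential in $k$ necessarily multiplies the logarithm of $n$.

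*Discussion*—We have found the exact number of local projective settings for marginal tomography in every dimension, together with the sample cost of using few settings. For qubits the count $3^k$ was already optimal. There our contribution is the trade-off (6) and the additive bound (8).

Some gaps remain. For $k\ge3$ the exponents in Eqs. (4) and (5) differ by a constant factor, which for qubits is at most two as $m\to\infty$. The constants $C_d$ and $A_d$ are not optimised, so Eq. (8) does not improve the base of the exponential in Refs. [7, 8]. Our lower bounds concern fixed lists of product bases. Auxiliary levels allow tomography with a single generalised measurement [10], and we leave entangled bases open.

---

# Supplemental Material

We write $\mathfrak g$ for the real space of traceless Hermitian $d\times d$ matrices, with the Hilbert–Schmidt inner product. The elements that are diagonal in the basis of particle $i$ in setting $\alpha$ form a subspace $\mathfrak t_\alpha^{(i)}$ of dimension $d-1$. We denote the orthogonal projector onto it by $E_\alpha^{(i)}$.

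## Appendix A: Minimal settings for arbitrary dimensions

In this appendix we establish Eq. (2) and then deduce the minimal number of settings. Define

$$G(t,y)=\prod_{j=1}^d(t+j)\;\operatorname{adj}\big(y-H(t)\big),$$

where $\operatorname{adj}$ is the adjugate. For $0\le a\le d-2$, let $G_a(t)$ be the traceless part of the coefficient of $y^a$. For $t\in[0,1]$ this matrix is Hermitian and diagonal in any eigenbasis of $H(t)$.

**Lemma 1.** *Each $G_a(t)$ is a polynomial in $t$ of degree at most $d$. The $d^2-1$ coefficients $G_{aj}$ form a basis of $\mathfrak g$.*

*Proof.* We first treat $\eta$ as a real variable. Let $\Lambda=\operatorname{diag}(1,\dots,d)$ and let $C$ have columns $|c_j\rangle$. For $T\in\mathfrak g$, the Schur complement formula gives

$$Q:=\det\begin{pmatrix}y-\Lambda-\xi T&C\\ C^\dagger&t+\Lambda\end{pmatrix}=\prod_j(t+j)\,\det\big(y-H(t)-\xi T\big).$$

Hence

$$P_T(t,y):=\operatorname{tr}[T\,G(t,y)]=-\partial_\xi Q\big|_{\xi=0}$$

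is a real polynomial of degree at most $d$ in $t$. This proves the first claim. Its degree in $y$ is at most $d-2$, because $\operatorname{tr}T=0$. So $T\mapsto P_T$ is a linear map between two spaces of dimension $d^2-1$. The second claim is equivalent to its injectivity.

Suppose that $P_T=0$. The coefficient of $t^d$ in $P_T$ is $\sum_aT_{aa}\prod_{b\ne a}(y-b)$, so the diagonal of $T$ vanishes.

Next we evaluate at $t=-j$. With $\kappa_j=\prod_{l\ne j}(l-j)\neq0$, the formula for a rank-one update of a determinant gives

$$Q\big|_{t=-j}=-\kappa_j\,\langle c_j|\operatorname{adj}\Big(y-\Lambda-\xi T-\sum_{l\ne j}\frac{|c_l\rangle\langle c_l|}{l-j}\Big)|c_j\rangle .$$

The sum over $l$ contributes only at order $\eta^4$. For $T$ with zero diagonal, the derivative of $\operatorname{adj}(y-\Lambda-\xi T)$ at $\xi=0$ has zero diagonal and off-diagonal entries $T_{ab}\prod_{l\ne a,b}(y-l)$. Therefore

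$$\frac{P_T(-j,y)}{2\kappa_j\eta^3}=\sum_{b>j}\operatorname{Re}T_{jb}\prod_{l\ne j,b}(y-l)-\sum_{b<j}\operatorname{Im}T_{jb}\prod_{l\ne j,b}(y-l)+O(\eta).$$

For fixed $j$, the $d-1$ products are linearly independent polynomials. At $\eta=0$ the right-hand sides for $j=1,\dots,d$ thus determine the real and imaginary parts of all off-diagonal entries. Injectivity of a linear map is an open condition, so $T\mapsto P_T$ is injective for small $\eta\ne0$.

In the standard rational bases, the determinant of this map is a polynomial in $\eta$ with rational coefficients. We have shown that it is not the zero polynomial, so it does not vanish at the transcendental number $1/\pi$. ∎

The next proof uses powers of primes as interpolation points, an idea taken from sparse polynomial interpolation [11].

**Theorem 2.** *Let particle $i$ have dimension $d_i\ge2$, and let $\mathcal S$ be any nonempty collection of nonempty subsets of particles. The least number of settings whose outcome probabilities determine $\varrho_S$ for all $S\in\mathcal S$ and all states $\varrho$ is*

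$$m_*=\max_{S\in\mathcal S}\prod_{i\in S}(d_i+1).$$

*It is attained by the settings $\mathcal M_1,\dots,\mathcal M_{m_*}$ of Eq. (3), with Eq. (1) taken in dimension $d_i$ for particle $i$.*

*Proof.* Suppose that $m<\prod_{i\in S}(d_i+1)$. The $m$ spaces $\bigotimes_{i\in S}\mathfrak t^{(i)}_\alpha$ then span fewer than $\prod_{i\in S}(d_i^2-1)$ dimensions. Some nonzero $T\in\bigotimes_{i\in S}\mathfrak g_i$ is orthogonal to all of them. For small $\xi$, the two states proportional to $\mathbb 1\pm\xi\,T\otimes\mathbb 1$ have identical statistics and different marginals on $S$.

Now take the settings of Eq. (3), a nonempty set $S'\subseteq S\in\mathcal S$, and indices $(a_i)_{i\in S'}$. Setting $\alpha$ provides

$$\Big\langle\bigotimes_{i\in S'}G_{a_i}(p_i^{-\alpha})\Big\rangle=\sum_{\vec\jmath}z_{\vec\jmath}^{\;\alpha}\,\Big\langle\bigotimes_{i\in S'}G_{a_ij_i}\Big\rangle,\qquad z_{\vec\jmath}=\prod_{i\in S'}p_i^{-j_i}.$$

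There are at most $m_*$ numbers $z_{\vec\jmath}$. They are nonzero, and they are distinct by unique factorisation. This Vandermonde system therefore determines all expectation values on the right. By Lemma 1, these values determine $\varrho_S$ as $S'$ and $(a_i)$ vary. ∎

## Appendix B: Upper bound on the number of samples

Here all particles have dimension $d$. We first reduce the number of samples to a smallest eigenvalue, and then control this eigenvalue for random settings. Define

$$F_S=\frac1m\sum_{\alpha=1}^m\bigotimes_{i\in S}E^{(i)}_\alpha,\qquad \lambda=\min_{|S|=k}\lambda_{\min}(F_S).$$

The reduction uses the standard median-of-means method, as in Ref. [7].

**Lemma 3.** *If $\lambda>0$, then $\lceil36d^{3k}/(\lambda\varepsilon^2)\rceil\,\lceil8\ln(3n^k)\rceil$ copies suffice.*

*Proof.* Fix a $k$-set $S$, and let $\Pi_\alpha^o$ be the rank-one outcome projectors on $S$. The map

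$$\mathcal F(O)=\frac1m\sum_{\alpha,o}\Pi_\alpha^o\operatorname{tr}(\Pi_\alpha^oO)$$

decomposes as $\bigoplus_{S'\subseteq S}F_{S'}$, with $F_\emptyset=1$. For $T\in\mathfrak g^{\otimes S'}$ and a unit vector $u\in\mathfrak g^{\otimes (S\setminus S')}$, we have

$$\langle T,F_{S'}T\rangle\ge\langle T\otimes u,F_S(T\otimes u)\rangle\ge\lambda\|T\|^2 .$$

Hence $\mathcal F\ge\lambda$.

Measure each copy in a uniformly random setting from the list and record $\mathcal F^{-1}(\Pi^o_\alpha)$. This estimator has mean $\varrho_S$. Bounding the outcome probabilities by one gives

$$\mathbb E\,\|\mathcal F^{-1}(\Pi^o_\alpha)\|_2^2\le\frac1m\sum_{\alpha,o}\langle\Pi^o_\alpha,\mathcal F^{-2}\Pi^o_\alpha\rangle=\operatorname{Tr}\mathcal F^{-1}\le\frac{d^{2k}}{\lambda}.$$

We also have $\|\cdot\|_1^2\le d^k\|\cdot\|_2^2$. By Markov's inequality, the mean of a batch of $\lceil36d^{3k}/(\lambda\varepsilon^2)\rceil$ records is within $\varepsilon/3$ of $\varrho_S$ with probability at least $3/4$.

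Take $\lceil8\ln(3n^k)\rceil$ batches. By Hoeffding's inequality, more than half of the means are this accurate, except with probability at most $1/(3n^k)$. In that case some batch mean is within $2\varepsilon/3$ of more than half of the means, and any such mean is within $\varepsilon$ of $\varrho_S$. The same copies serve every $S$, and a union bound completes the proof. ∎

We now choose all local bases independently and attach a vector $x\in\mathbb R^{d+1}$ to each of them.

- For $d=2$, we measure along a uniformly random unit Bloch vector $x$.
- For $d\ge3$, we measure $\mathcal B(t)$ with $t$ uniform on $[0,1]$, and set $x=(1,t,\dots,t^d)$.

For a $k$-set $S$, let

$$x_\alpha=\bigotimes_{i\in S}x_\alpha^{(i)}\in\mathbb R^M,\qquad \mu_S=\lambda_{\min}\Big(\frac1m\sum_\alpha x_\alpha x_\alpha^{\mathsf T}\Big).$$

There is a constant $b_d>0$, depending only on $d$, such that

$$\lambda_{\min}(F_S)\ge b_d^{\,k}\,\mu_S . \tag{B1}$$

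For qubits this is an equality with $b_2=1$. For $d\ge3$, let $\beta=\max_{t\in[0,1]}\sum_a\|G_a(t)\|^2$. Viewing matrices as vectors in $\mathfrak g$, we have $\sum_aG_a(t)G_a(t)^{\mathsf T}\le\beta E(t)$, where $E(t)$ is the projector belonging to $\mathcal B(t)$. Lemma 1 gives $\sum_{a,j}G_{aj}G_{aj}^{\mathsf T}\ge\gamma$ for some $\gamma>0$. Given $T\in\mathfrak g^{\otimes S}$, let $T_{\vec a}\in\mathbb R^M$ have entries $\langle T,\bigotimes_iG_{a_ij_i}\rangle$. Then

$$\langle T,F_ST\rangle\ge\beta^{-k}\sum_{\vec a}\frac1m\sum_\alpha\langle x_\alpha,T_{\vec a}\rangle^2\ge\beta^{-k}\mu_S\sum_{\vec a}\|T_{\vec a}\|^2\ge(\gamma/\beta)^k\mu_S\|T\|^2,$$

which proves Eq. (B1).

The next lemma says that a random product vector is unlikely to be nearly orthogonal to a given vector. It is a quantitative counterpart of Lemma 1 of Ref. [4].

**Lemma 4.** *For $0<\theta<1$ and every unit vector $u\in\mathbb R^M$,*

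$$\mathbb E\,|\langle x_\alpha,u\rangle|^{-\theta/r}\le K:=\Big(\frac{12}{1-\theta}\Big)^k .$$

*Proof.* We first prove the bound $6/(1-\theta)$ for a single particle and a unit vector $u\in\mathbb R^{d+1}$. For a qubit, $\langle x,u\rangle$ is uniform on $[-1,1]$, and the expectation equals $1/(1-\theta)$.

For $d\ge3$, factorise $\langle x,u\rangle=c\prod_l(t-z_l)$, with at most $d$ complex roots. Since $1\le\|u\|_1\le|c|\prod_l(1+|z_l|)$, we have

$$|\langle x,u\rangle|\ge\prod_lf_l,\qquad f_l=\frac{|t-z_l|}{1+|z_l|}.$$

If $|z_l|\ge2$, then $f_l\ge1/3$. Otherwise $f_l\ge|t-\operatorname{Re}z_l|/3$. In both cases $\mathbb E f_l^{-\theta}\le6/(1-\theta)$. Hölder's inequality now gives

$$\mathbb E\,|\langle x,u\rangle|^{-\theta/d}\le\prod_l\big(\mathbb Ef_l^{-\theta}\big)^{1/d}\le\frac6{1-\theta}.$$

For several particles, regard $u$ as a matrix with $d+1$ rows, and let $w$ be its leading left singular vector. Contracting with the first factor gives

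$$\|u^{\mathsf T}x\|\ge\frac{\|u\|}{\sqrt{d+1}}\,|\langle x,w\rangle| .$$

Since $(d+1)^{1/(2r)}\le2$, it follows that $\mathbb E\|u^{\mathsf T}x\|^{-\theta/r}\le\frac{12}{1-\theta}\|u\|^{-\theta/r}$. Applying this to the $k$ independent factors in turn proves the claim. ∎

We also need a tail bound that holds all the way down to $m=M$. Bounds of this kind are known for matrices with independent entries [13], and for independent rows when $m$ exceeds a multiple of the dimension [14]. We derive ours from the volume-sampling identity of Ref. [12].

**Lemma 5.** *For $m\ge M$ and $\mu>0$,*

$$\mathbb P[\mu_S\le\mu]\le\Big[MK\,(M^2\mu)^{\theta/(2r)}\Big]^q .$$

*Proof.* By Lemma 4, any $M$ of the vectors $x_\alpha$ are almost surely linearly independent. For a set $J$ of $M-1$ indices, let $V_J$ be the Gram determinant of the corresponding vectors and $u_J$ a unit normal to their span.

Let $e_j$ be the $j$th elementary symmetric polynomial in the eigenvalues of $\Gamma=\sum_\alpha x_\alpha x_\alpha^{\mathsf T}$. By the Cauchy–Binet formula, $e_j$ is the sum of all Gram determinants of $j$ vectors. Hence

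$$\sum_JV_J=e_{M-1},\qquad \sum_JV_J\sum_{\alpha\notin J}\langle x_\alpha,u_J\rangle^2=Me_M .$$

It follows that some $J$ satisfies

$$\sum_{\alpha\notin J}\langle x_\alpha,u_J\rangle^2\le\frac{Me_M}{e_{M-1}}=\frac{M}{\operatorname{tr}\Gamma^{-1}}\le Mm\mu_S .$$

This sum has $q$ terms, and $m\le Mq$. The geometric mean of its terms is therefore at most $M^2\mu_S$. Consequently,

$$(M^2\mu_S)^{-q\theta/(2r)}\le\sum_J\prod_{\alpha\notin J}|\langle x_\alpha,u_J\rangle|^{-\theta/r}.$$

For each fixed $J$, the vectors outside $J$ are independent of each other and of $u_J$. By Lemma 4, the expectation of the right-hand side is at most $\binom{M+q-1}{q}K^q\le(MK)^q$. Markov's inequality gives the claim. ∎

**Theorem 6.** *Equation (4) holds for all $m\ge M$ and $0<\varepsilon\le1$.*

*Proof.* Put $\ell=n^{1/q}$ and $\theta=1-1/(2+\ln\ell)$. Then $\theta\ge1/2$, $\ell^{1/\theta}\le e\ell$ and $K=[12(2+\ln\ell)]^k$. Define $\mu$ by

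$$\mu^{-1}=M^2\big(2MK\ell^{k-1}\big)^{2r/\theta}\le M^2(2MK)^{4r}(e\ell)^{2r(k-1)} .$$

By Lemma 5, a given $k$-set has $\mu_S\le\mu$ with probability at most $(2\ell^{k-1})^{-q}\le1/(2n^{k-1})$.

Draw settings for $2n$ particles. There are $\binom{2n}{k}\le2n^k$ subsets of size $k$, so for some draw at most $n$ of them have $\mu_S\le\mu$. Remove one particle from each of these subsets. At least $n$ particles remain, and we use the settings of $n$ of them.

By Eq. (B1), these settings have $\lambda\ge b_d^k\mu$. Inserting this into Lemma 3 gives Eq. (4), since all remaining factors are at most exponential in $k$. ∎

## Appendix C: Lower bound on the number of samples

We first generalise the azimuthal angle and the correlator $X\otimes Y-Y\otimes X$ to qudits. Let

$$W=\mathrm i\sum_{a=2}^d\big(|1a\rangle\langle a1|-|a1\rangle\langle1a|\big).$$

This operator is Hermitian and traceless. It has operator norm $\|W\|_\infty=1$ and trace norm $\|W\|_1=2(d-1)\ge d$.

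**Lemma 7.** *One can assign to every orthonormal basis a point of $[-\pi,\pi]^D$ with the following property. If the points of two bases differ by at most $\delta$ in each coordinate, then*

$$|\operatorname{tr}[W\,\Pi\otimes\Pi']|\le d\,\delta$$

*for all outcome projectors $\Pi$ of the first basis and $\Pi'$ of the second.*

*Proof.* Choose the phases of the basis vectors so that their overlaps with $|1\rangle$ are real. Let $U$ have these vectors as columns, and put $\Sigma=UU^{\mathsf T}$. This is a symmetric unitary. It fixes $|1\rangle$ and satisfies $\Sigma\bar b=b$ for each basis vector $b$.

The real and imaginary parts of a symmetric unitary are commuting real symmetric matrices. Hence $\Sigma=1\oplus e^{\mathrm iR}$, where $R$ is real symmetric of size $d-1$ and $\|R\|_\infty\le\pi$. We assign to the basis the $D$ independent entries of $R$.

For $\Pi=|b\rangle\langle b|$, let $\phi=(\mathbb 1-|1\rangle\langle1|)\,\Pi|1\rangle$. This vector has norm at most one. It is a real combination of $b$ and $|1\rangle$, so $\phi=\Sigma\bar\phi$. Using primes for the second basis, we find

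$$\operatorname{tr}[W\,\Pi\otimes\Pi']=\mathrm i\big(\langle\phi'|\phi\rangle-\langle\bar\phi'|\bar\phi\rangle\big)=\mathrm i\,\langle\bar\phi'|(\Sigma'^\dagger\Sigma-\mathbb 1)|\bar\phi\rangle .$$

Its modulus is at most $\|\Sigma-\Sigma'\|_\infty\le\|R-R'\|_\infty\le d\,\delta$. ∎

**Theorem 8.** *Equation (5) holds for every $m$, provided $n\ge16k^2$ and $\varepsilon\le d^{-k/2}/3$.*

*Proof.* The idea is to find many disjoint subsets that each carry a nearly invisible correlation, and then to apply Fano's inequality.

Fix any list of $m$ settings. Divide it into $h=\lfloor k/2\rfloor$ groups of at most $g$ settings. For each group, Lemma 7 assigns to every particle a point in a cube of dimension at most $Dg$. Cut every side of this cube into

$$B=\big\lfloor(n/2)^{1/(Dg)}\big\rfloor\ge\tfrac14\,n^{1/(Dg)}$$

equal parts. This gives at most $n/2$ cells. Any set of more than $n/2$ particles therefore contains a pair for which

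$$|\operatorname{tr}[W\,\Pi\otimes\Pi']|\le s:=8\pi d\,n^{-1/(Dg)}$$

for all outcomes of all settings in that group.

Choose such pairs greedily to form $J=\lfloor n/(2k)\rfloor$ disjoint blocks. Each block consists of $h$ disjoint pairs, one for each group. This is possible because the blocks use at most $n/2$ particles in total. Our assumption on $n$ gives $J\ge\sqrt n$.

Let $T_j$ be the tensor product of $W$ over the pairs in block $j$, extended by the identity. Define the states

$$\varrho_j=\frac{\mathbb 1+\tau T_j}{d^n},\qquad \tau=3\varepsilon d^{k/2}\le1 .$$

On block $j$, every $\varrho_{j'}$ with $j'\ne j$ is maximally mixed. The marginal of $\varrho_j$ differs from this by at least $\tau d^{-h}\ge3\varepsilon$ in trace norm. Each block is contained in a $k$-set, so a successful protocol identifies $j$.

In any setting, an outcome has probability $d^{-n}(1+\tau w)$ under $\varrho_j$, where $w$ is a product of $h$ factors of the form $\operatorname{tr}[W\,\Pi\otimes\Pi']$. One factor has modulus at most $s$, and the others have modulus at most one. The relative entropy with respect to the uniform distribution is bounded by the $\chi^2$ divergence, and hence by $\tau^2s^2$.

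By the chain rule, the record of $N$ copies has relative entropy at most $N\tau^2s^2$ with respect to the record for the maximally mixed state. This also holds for adaptive protocols. The same quantity then bounds the mutual information between the record and a uniformly random $j$. Fano's inequality yields

$$N\tau^2s^2\ge\tfrac23\ln J-\ln2\ge\tfrac16\ln n,$$

where we used $n\ge64$. Substituting $\tau$ and $s$, and noting that $6\cdot9\cdot64\pi^2<4\cdot10^4$, gives Eq. (5). ∎

## Appendix D: The exponent for two-body marginals

For $k=2$, Theorem 8 gives the exponent $2/(Dm)$. In this appendix we match it to leading order in every dimension. In each setting, all particles will measure small random perturbations of one common basis.

Regard $T\in\mathfrak g\otimes\mathfrak g$ as a bilinear form, and let $\mathfrak t_0$ be the space of diagonal elements of $\mathfrak g$. For unitaries $U$ and $V$, let $f_T(U,V)$ be the form

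$$(A,B)\mapsto T(UAU^\dagger,VBV^\dagger),\qquad A,B\in\mathfrak t_0 .$$

If particle $i$ measures the columns of $U_\alpha^{(i)}$ in setting $\alpha$, then

$$\langle T,F_{\{i,j\}}T\rangle=\frac1m\sum_\alpha\big\|f_T\big(U^{(i)}_\alpha,U^{(j)}_\alpha\big)\big\|^2 . \tag{D1}$$

Call $U$ *singular* for $T$ if $f_T(U,U)=0$ and the differential of $V\mapsto f_T(U,V)$ at $V=U$ has rank less than $D$.

**Lemma 9.** *For $T\ne0$, the singular unitaries form a proper real algebraic subset of $\mathrm U(d)$.*

*Proof.* The defining conditions are polynomial, so it suffices to find one nonsingular $U$. We may assume that $f_T(U,U)=0$ for all $U$. Write $T_U(\cdot,\cdot)=T(U\cdot U^\dagger,U\cdot U^\dagger)$.

For $a<b$, let $\omega_{ab}(A)=A_{aa}-A_{bb}$. Let $\mathfrak g_{ab}$ consist of the matrices $Y=z|a\rangle\langle b|+\bar z|b\rangle\langle a|$. For such a $Y$, the anti-Hermitian matrix $\Omega=\bar z|b\rangle\langle a|-z|a\rangle\langle b|$ satisfies $[\Omega,A]=\omega_{ab}(A)Y$ for all $A\in\mathfrak t_0$. Differentiating $f_T(Ue^{\xi\Omega},Ue^{\xi\Omega})=0$ gives

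$$\omega_{ab}(A)\,T_U(Y,B)+\omega_{ab}(B)\,T_U(A,Y)=0 .$$

Thus $A\mapsto T_U(A,Y)$ is a multiple of $\omega_{ab}$. The derivative of $f_T(U,Ue^{\xi\Omega})$ is the same multiple of $\omega_{ab}\otimes\omega_{ab}$.

The $D$ forms $\omega_{ab}\otimes\omega_{ab}$ are linearly independent, as one sees by evaluating them on the traceless parts of $|a\rangle\langle a|$ and $|b\rangle\langle b|$. A singular $U$ must therefore lie in one of the algebraic sets

$$Z_{ab}=\{U:\ T_U(\mathfrak t_0,\mathfrak g_{ab})=0\}.$$

If one of these sets were all of $\mathrm U(d)$, then all of them would be, by permuting the columns of $U$. This would give $T_U(\mathfrak t_0,\mathfrak g)=0$ for all $U$, and hence $T=0$. So each $Z_{ab}$ is a proper algebraic subset of the connected group $\mathrm U(d)$ and has measure zero. Any $U$ outside their union is nonsingular. ∎

**Theorem 10.** *Let $k=2$, $L=(d^2-1)^2$ and $\nu=Dm-(D+1)(L-1)$. If $\nu>0$ and $\varepsilon\le1$, then*

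$$N(n,m)\le C_{d,m}\;n^{2/\nu}\,\frac{\ln n}{\varepsilon^2},$$

*where $C_{d,m}$ depends only on $d$ and $m$.*

*Proof.* We first choose the common bases. Consider the tuples $(T,U_1,\dots,U_L)$ with $\|T\|=1$ and every $U_l$ singular for $T$. By Lemma 9, they form a semialgebraic set of dimension at most

$$(L-1)+L(d^2-1)<Ld^2 .$$

Its projection to $\mathrm U(d)^L$ therefore has measure zero. We can thus fix $U_1,\dots,U_m$ such that, for every unit $T$, at most $L-1$ of them are singular.

Suppose that $U_\alpha$ is nonsingular for a unit tensor $T_0$, and let $(T,U,V)$ be close to $(T_0,U_\alpha,U_\alpha)$. Either $\|f_T(U,V)\|$ is bounded away from zero, or $D$ components of $f_T(U,\cdot)$ extend to a local coordinate system for $V$. In the second case, the inverse function theorem makes this uniform in $T$ and $U$. In both cases, the set of nearby $V$ with $\|f_T(U,V)\|\le2s$ has measure $O(s^D)$.

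The unit sphere of tensors is compact, so finitely many neighbourhoods of points $T_0$ cover it. Hence there is one radius with the following property. Draw each $U^{(i)}_\alpha$ independently and uniformly from the ball of that radius around $U_\alpha$. Then, for every unit $T$ and $0<s\le1$,

$$\mathbb P\Big[\big\|f_T\big(U_\alpha^{(i)},U_\alpha^{(j)}\big)\big\|\le2s\ \text{ for all }\alpha\Big]\le C'\,s^{D(m-L+1)},$$

where $C'$ depends only on $d$ and $m$.

Take an $s$-net of the unit sphere with $O(s^{-(L-1)})$ points. If $\lambda_{\min}(F_{\{i,j\}})\le s^2/m$, then Eq. (D1) gives a unit $T$ with $\|f_T\|\le s$ in every setting. The map $T\mapsto f_T$ is a linear contraction, so the nearest point $T'$ of the net has $\|f_{T'}\|\le2s$ in every setting. A union bound gives, for some $C''\ge1$,

$$\mathbb P\big[\lambda_{\min}(F_{\{i,j\}})\le s^2/m\big]\le C''s^{D(m-L+1)-(L-1)}=C''s^{\nu}.$$

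Choose $s=(2C''n)^{-1/\nu}$ and draw settings for $2n$ particles. For some draw, at most $n$ pairs have $\lambda_{\min}(F_{\{i,j\}})\le s^2/m$. Removing one particle from each of them leaves at least $n$ particles with $\lambda>s^2/m$. Lemma 3 now gives the claim. ∎

By Theorems 8 and 10, the exponent of $n$ for two-body marginals lies between $2/(Dm)$ and $2/\nu$. This proves Eq. (7).
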